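\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Dir}{\mathcal D}
\newcommand{\Po}{\mathcal P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Gluing formulas with arbitrary local boundary conditions]
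{Gluing formulas for Dolbeault laplacians with arbitrary local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the zeta regularized determinant of the Dolbeault laplacian of a
vector bundle on a Riemann surface depends on a local elliptic boundary or
transmission condition. The answer involves the angles between the boundary condition
and the Hardy space, and an explicit curvature integral. It yields a gluing formula in
any rank with no genericity hypothesis. For Alvarez boundary conditions the
regularized Neumann jump determinant is replaced by ordinary Fredholm determinants.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface with conformal metric $\rho$, let
$E\to M$ be a holomorphic bundle of rank $r$ with hermitian metric $h$, and put
$\square_E=2\dbar_E^\ast\dbar_E$. This paper concerns the behavior of the zeta
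regularized determinant $\Det^\ast\square_E$ when $M$ is cut along a union $\Gamma$ of
disjoint smooth closed curves. The asterisk means that zero eigenvalues are omitted.
A determinant without an asterisk is zero if there is a kernel.

For a line bundle on a closed surface, a gluing formula was found by Wentworth
\cite[Thm.~1.1]{W1}. He treats $\square_E$ as a real operator and, extending an idea of
Alvarez \cite{A}, requires sections to be real multiples of one holomorphic framing on
both sides of $\Gamma$. The determinants before and after cutting are then related by
that of a Neumann jump operator $\mathcal N_\Gamma$ of order zero, regularized by an
auxiliary operator $Q$. The framing must be generic: no nonzero holomorphic section on
$M$ may be real along $\Gamma$. Variants for some nongeneric framings, and for the
trivial bundle on a bordered surface, appear in \cite{W1,W2}. Here we treat all
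bundles and all smooth local elliptic conditions, with arbitrary zero modes.

To state the result, allow $M$ to have a smooth boundary disjoint from $\Gamma$. Let
$X$ be $M$ cut along $\Gamma$, and orient $Y=\Gamma\cup\partial M$, which we assume
nonempty. Each point of $Y$ lies under one or two points of $\partial X$. Summing the
fibers of $E$ at these points gives a bundle $\E\to Y$ with
$L^2(Y,\E)=L^2(\partial X,E)$. Unless otherwise stated, all spaces, traces and
determinants are taken over $\R$, with inner product
$\operatorname{Re}\langle\cdot,\cdot\rangle$. Define $I$ on $\E$ to be $i$ or $-i$ on
each summand, according as the orientations of $\partial X$ and $Y$ agree or not. Let
$\kappa$ be the geodesic curvature of $\partial X$, viewed as a diagonal endomorphism
of $\E$.

A \emph{local boundary condition} is a smooth real subbundle $B\subset\E$ with
$B\oplus IB=\E$. This requirement is exactly ellipticity. Let $P_B$ be
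$P=\sqrt2\,\dbar_E$ acting on sections over $X$ with boundary values in $B$, and set
$D_B=P_B^\ast P_B$. Along $\Gamma$ one may take $B=F_+\oplus F_-$, for any two totally
real subbundles $F_\pm\subset E|_\Gamma$. One may also couple the two sides. The
diagonal $\Delta\subset E\oplus E$ undoes the cut, and for closed $M$ we have
$\Det^\ast D_\Delta=(\Det^\ast\square_E)^2$.

Three quantities enter the formula. First, if $\{\phi_i\}$ and $\{\psi_i\}$ are bases
of $\ker P_B$ and $\ker P_B^\ast$, put
\[
\G(B)=\frac{\det(\phi_i,\phi_j)_X\,\det(\psi_i,\psi_j)_X}
{\det(\phi_i,\phi_j)_{\partial X}\,\det(\psi_i,\psi_j)_{\partial X}} .
\]
Second, writing $\Pi$ for orthogonal projections, put $a_B=\Pi_B+\Pi_{IB}-1$ and
\[
\Theta(B)=\frac1{4\pi}\int_Y\tr\Bigl[\kappa\Bigl(\frac{\artanh a_B}{a_B}-1\Bigr)\Bigr]ds .
\]
Third, let $W\subset L^2(\partial X,E)$ be the Hardy space, the closure of the boundary
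values of holomorphic sections on $X$. The operator $|\Pi_B-\Pi_W|$ records the sines
of the angles between $B$ and $W$. It has order zero, and its determinant is defined in
Section~\ref{sec:zeroth} without auxiliary choices.

\begin{theorem}\label{thm:main}
There is a constant $Z>0$, independent of $B$, such that for every local boundary
condition $B$,
\[
\Det^\ast D_B=Z\,e^{\Theta(B)}\,\G(B)\,\Det^\ast|\Pi_B-\Pi_W| .
\]
In particular, if $M$ is closed, then for every $B$,
\[
\frac{(\Det^\ast\square_E)^2}{\G(\Delta)}
=e^{-\Theta(B)}\,\frac{\Det^\ast D_B}{\G(B)}\,
\frac{\Det^\ast|\Pi_\Delta-\Pi_W|}{\Det^\ast|\Pi_B-\Pi_W|} .
\]
\end{theorem}

The indices of $P_B$ and $P_\Delta$ need not be equal. Theorem~\ref{thm:parameter}
gives a version with a spectral parameter.

Call $B$ \emph{lagrangian} if $IB=B^\perp$, that is, $a_B=0$. The diagonal is
lagrangian, and so is every $F_+\oplus F_-$ in rank one. Thus the following covers all
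the conditions of \cite{W1}, generic or not.

\begin{corollary}\label{cor:lagrangian}
If $B$ is lagrangian, then $A_B=2\Pi_W(1-\Pi_B)|_W$ differs from the identity by a
smoothing operator, and
\[
\Det^\ast D_B=Z\,2^{\dim\coker P_B}\,\G(B)\,{\det}^\ast A_B ,
\]
where ${\det}^\ast$ is the Fredholm determinant on the complement of the kernel.
\end{corollary}

More can be said when $M$ is closed and $B=F\oplus F$, with $F$ any totally real
subbundle of $E|_\Gamma$. We abbreviate this condition to $F$. Fix bases $\{\phi_i\}$
of $\ker P_B$ and $\{\chi_i\}$ of the dual of $\coker P_B$. The Quillen metric is then
described by
\[
\Q(B)=\frac{\Det^\ast D_B}{\det(\phi_i,\phi_j)_X\det(\chi_i,\chi_j)_X},
\]
where the $\chi_i$ are measured in the dual $L^2$ metric. If $h^0(E)=h^1(E)=0$, each
section $u$ over $\Gamma$ is the jump $\phi_+-\phi_-$ of a unique holomorphic section
on $X$, and $Cu=\phi_++\phi_-$ is its Cauchy singular integral. For $u$ with values in
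$F$, write $Cu=Ku+iSu$ with $Ku$ and $Su$ in $F$. The operator $K$ is the analog of the
double layer potential.

\begin{theorem}\label{thm:double}
Let $M$ be closed and let $F\subset E|_\Gamma$ be totally real.
\begin{enumerate}
\item The ratio $\Q(F)/\Q(\Delta)$ is independent of $\rho$ and $h$. It may therefore
be computed from Corollary~\ref{cor:lagrangian}, using any $h$ for which $F$ is
lagrangian.
\item If $h^0(E)=h^1(E)=0$, then $K$ and $1+S^2$ are smoothing, and
\[
\Det D_F=|\det(-S^2)|\,(\Det\square_E)^2 .
\]
If $\Gamma$ is the oriented boundary of a subsurface, then
$|\det(-S^2)|=\det(1-K^2)$.
\end{enumerate}
\end{theorem}

Comparison with \cite[Thm.~1.1]{W1} evaluates the jump determinant used there. For
instance, in the absence of zero modes,
$c_Q\Det_Q\mathcal N_\Gamma=|\det(-S^2)|^{-1}$.

As an application we compute determinants on the euclidean unit disk with the trivial
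hermitian bundle of rank $r$. The lagrangian conditions are
$B=\{\phi=z^{-1}G\bar\phi\}$, where $G$ is a smooth loop of symmetric unitary matrices.
Let $T_n(G)$ be the Toeplitz matrix of $G$ with $n\times n$ blocks, and let $\zeta$ be
the Riemann zeta function.

\begin{corollary}\label{cor:disk}
On the unit disk, $Z=(2^{-1/3}e^{1/6-4\zeta'(-1)})^r$. If $\det G$ has winding number
zero, then
\[
\Det D_B=Z\lim_{n\to\infty}|{\det}_\C T_n(G)|\le Z ,
\]
with equality if and only if $G$ is constant.
\end{corollary}

The closest precedent for the shape of Corollary~\ref{cor:lagrangian} is Scott's
formula \cite[Thm.~A]{Sc} for Dirac laplacians; see also \cite{SW,LP}. It concerns
global boundary conditions that are smoothing perturbations of the Calder\'on
projection, and a local condition is never of this kind. For local conditions, the
general theory of Forman \cite{Fo} and Burghelea--Friedlander--Kappeler \cite{BFK},
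reproved in \cite{Sp}, gives comparison formulas up to a local constant that remains to
be computed. Robin conditions are studied in \cite{KL}, and bag conditions for Dirac
operators in \cite{FGMSS}. For functions on the sphere, a relation between gluing and
the Fredholm determinant of a curve follows from \cite{TT,Wa}.

As in \cite{Fo,BFK,W1}, we differentiate in a spectral parameter and find the constant
of integration at infinity. The new ingredient is the boundary operator. We use a
self-adjoint contraction $V(m)$, independent of $B$, which deforms $2\Pi_W-1$. Its
symbol is simple enough for the constant to be calculated for every $B$. Cuts with
corners and discontinuous boundary conditions are not treated; see \cite{Ka} for the
corner problem in the scalar case.

\section{The local boundary value problem}

\subsection{Totally real boundary conditions}
Near $\partial X$ write the metric as $dy^2+J^2ds^2$, where $y$ is the distance to the
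boundary and $J=1$ at $y=0$. Extend the geodesic curvature by $\kappa=-\partial_yJ/J$.
Let $\mathbf n=-\partial_y$, and let $\mathbf t$ be the unit vector with
$(\mathbf n,\mathbf t)$ positively oriented and orthonormal. In this collar we identify
$E$-valued $(0,1)$-forms with sections of $E$ by means of the unit form
$\omega=(\mathbf n^\flat-i\mathbf t^\flat)/\sqrt2$. With $\nabla$ the Chern connection,
\begin{equation}\label{eqn:collar}
P=(\nabla_{\mathbf n}+\tfrac\kappa2)-\dd,\qquad
P^\ast=-(\nabla_{\mathbf n}+\tfrac\kappa2)-\dd,\qquad
\dd=-i\nabla_{\mathbf t}+\tfrac\kappa2 ,
\end{equation}
and Green's formula reads
\begin{equation}\label{eqn:green}
(P\phi,\psi)_X-(\phi,P^\ast\psi)_X=(\phi,\psi)_{\partial X}.
\end{equation}

Symbols on $Y$ will be computed using arclength and orthonormal frames that are
parallel for the unitary connection $\nabla_{\mathbf t}+i\kappa/2$. In these frames
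$\dd=-I\partial_s$. Symbols of real operators act on $\E\otimes_\R\C$, whose imaginary
unit we write as $\sqrt{-1}$. Thus $\dd$ has symbol $\tau\xi$, where
$\tau=-\sqrt{-1}\,I$ is a constant hermitian involution.

Given $B$, put $\sigma=2\Pi_B-1$ and $c=\frac12(\sigma\tau+\tau\sigma)$.

\begin{lemma}\label{lem:c}
The hermitian matrix $c$ commutes with $\sigma$ and $\tau$. Its spectrum is symmetric
about $0$, and $c^2=a_B^2$ and $\|c\|<1$.
\end{lemma}

\begin{proof}
The first assertion holds for any two involutions. Since
$a_B=\frac12(\sigma+\tau\sigma\tau)$, we have $c=\tau a_B=a_B\tau$, so $c^2=a_B^2$. The
spectrum is symmetric because $\bar c=-c$. The $\pm1$ eigenspaces of $a_B$ are
$B\cap IB$ and $(B+IB)^\perp$, which vanish.
\end{proof}

Folding together the two collars along $\Gamma$ turns $B$ into an ordinary boundary
condition for a system of twice the size, so the usual elliptic theory applies. In the
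model problem on a half line, the decaying solutions of $P\phi=0$ have initial values
in $\ker(\tau-\sgn\xi)$. This space is complementary to $B\otimes\C$ exactly when
$B\oplus IB=\E$. Hence $P_B$ is Fredholm on its domain in $H^1$. By \eqref{eqn:green},
its adjoint is $P^\ast$ with boundary values in $B^\perp$. The boundary conditions for
$D_B$ are therefore $\phi\in B$ and $P\phi\in B^\perp$.

A decaying model solution of $D_B\phi=\lambda\phi$ satisfies
$\|P\phi\|^2=\lambda\|\phi\|^2$. It therefore vanishes if $\lambda\notin(0,\infty)$ and
$(\xi,\lambda)\ne0$. So $D_B$ is elliptic with parameter, and the same is true of
$\widetilde D_B=P_BP_B^\ast$.

\subsection{Heat kernels and determinants of laplacians}\label{sec:heat}
We quote the following from \cite{Se,Gre}. For a second order differential boundary
problem $D$ on a surface that is elliptic with parameter in this sense, and a smooth
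endomorphism $\alpha$,
\[
\Tr(\alpha e^{-tD})=b_0t^{-1}+b_1t^{-1/2}+b_2+O(t^{1/2}).
\]
Here $b_0$ is an interior integral, and $b_2$ is the sum of an interior and a boundary
integral of local densities. In coordinates that flatten the boundary, the boundary
density of $b_2$ is given by a universal formula. Call $\alpha$ and the top order
coefficients of $D$ and of the boundary operators the \emph{leading data}. The formula
is linear in the \emph{data of weight one}, namely the first derivatives of the leading
data and the values of the subleading coefficients. Its coefficients depend only on the
leading data at the point.

The operators $D_B$ and $\widetilde D_B$ have the same nonzero spectrum. For $m>0$ put
\begin{align*}
\delta_B(m)&=\tfrac12\log\Det(D_B+m^2)+\tfrac12\log\Det(\widetilde D_B+m^2)\\
&=\log\Det(D_B+m^2)-(\ind P_B)\log m .
\end{align*}

\begin{lemma}\label{lem:zeta}
Let $B_1$, $B_2$ be local boundary conditions.
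\begin{enumerate}
\item As $m\to\infty$, $\delta_{B_1}-\delta_{B_2}=\beta m+\gamma\log m+o(1)$ for some
constants $\beta,\gamma$.
\item Put $R_j(\lambda)=(D_{B_j}+\lambda)^{-1}$, $\lambda>0$. If $R_1-R_2$ is trace
class, then
\[
\frac d{d\lambda}\log\frac{\Det(D_{B_1}+\lambda)}{\Det(D_{B_2}+\lambda)}=\Tr(R_1-R_2).
\]
The same holds for $\widetilde D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Mellin transform of the heat expansion gives
\[
\log\Det(D_B+m^2)=b_0m^2(1-\log m^2)+2\sqrt\pi\,b_1m+b_2\log m^2+o(1),
\]
and $b_0$ is independent of $B$. This proves (1). Since $b_0$ cancels, the left side of
(2) is the convergent integral
$\int_0^\infty e^{-\lambda t}\Tr(e^{-tD_{B_1}}-e^{-tD_{B_2}})\,dt$. Both sides of (2)
have derivative $-\Tr(R_1^2-R_2^2)$, and both tend to $0$ as $\lambda\to\infty$. For
the right side this follows from
\[
R_1(\lambda)-R_2(\lambda)
=(D_{B_1}+1)R_1(\lambda)\,[R_1(1)-R_2(1)]\,(D_{B_2}+1)R_2(\lambda),
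\]
whose outer factors tend strongly to zero.
\end{proof}

\section{Factorization of determinants}

\subsection{The reflection operator}
For a pair $u=(\phi,\psi)$, consisting of a section and a $(0,1)$-form on $X$, set
\[
\Dir u=(P^\ast\psi,-P\phi),\qquad \epsilon u=(\phi,-\psi),\qquad
f=\phi+\psi,\qquad g=\phi-\psi .
\]
The last two are defined in the collar. We call their restrictions to $\partial X$ the
data of $u$. The involution $\epsilon$ anticommutes with $\Dir$ and exchanges $f$ and
$g$. The conditions $\phi\in B$, $\psi\in B^\perp$ become $g=\sigma f$, and
\eqref{eqn:green} becomes
\begin{equation}\label{eqn:green2}
(\Dir u,u')_X+(u,\Dir u')_X=\tfrac12(g,g')_{\partial X}-\tfrac12(f,f')_{\partial X}.
\end{equation}
In particular, a solution of $(\Dir+m)u=0$ satisfies
\begin{equation}\label{eqn:energy}
\|f\|^2_{\partial X}-\|g\|^2_{\partial X}=4m\|u\|_X^2 .
\end{equation}
Multiply by $J^{1/2}$ and trivialize $E$ by parallel transport along normals. By
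\eqref{eqn:collar}, the equation $(\Dir+m)u=0$ then reads
\begin{equation}\label{eqn:ode}
\partial_yf=-mf-\dd_yg,\qquad \partial_yg=mg-\dd_yf,
\end{equation}
where $\dd_y=J^{1/2}\dd J^{-1/2}$. As a complex linear operator, $\dd_y$ has principal
symbol $\xi/J$. The decaying solutions of the model problem are those with $g=vf$,
where
\begin{equation}\label{eqn:v}
v=\frac{\xi}{m+R},\qquad R=\sqrt{\xi^2+m^2},\qquad \frac{2v}{1+v^2}=\frac\xi R .
\end{equation}
So prescribing $f$ is a boundary problem for $\Dir+m$ that is elliptic with parameter
$m\ge0$. Its solutions are unique by \eqref{eqn:energy}. (For $m=0$ one also uses that
a holomorphic section vanishing on $\partial X$ is zero.) The adjoint problem is
$-\Dir+m$ with $g$ prescribed, which $\epsilon$ conjugates to the original one. The
problem is therefore uniquely solvable for all $m\ge0$.

Write the solution as $u=\Po f=(\Po_0f,\Po_1f)$, and define the \emph{reflection
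operator} by $V(m)f=g$.

We use the standard calculus for a uniquely solvable differential boundary problem that
is elliptic with parameter \cite{Se,Gru}. The Poisson operator of such a problem gains
half a derivative on every Sobolev space. The map from the prescribed data to the other
boundary values is a classical pseudo-differential operator, depending smoothly on
$m\ge0$ and on any auxiliary parameters. It is moreover an operator \emph{with
parameter} \cite[\S9]{Sh}. This means that its symbol has an expansion in terms that
are smooth and homogeneous in $(\xi,m)\ne0$, with remainders estimated for $m\ge1$ by
the corresponding powers of $|\xi|+m$. A dot will denote $d/dm$.

\begin{proposition}\label{prop:V}
The reflection operator has the following properties.
\begin{enumerate}
\item $V(m)$ is self-adjoint, and $\dot V=-2(\Po_0^\ast\Po_0-\Po_1^\ast\Po_1)$.
\item Modulo terms of order $-2$ with parameter, the symbol of $V(m)$ is
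\[
\tau v+\tau\kappa\,\frac{v\,\partial_\xi v}{1+v^2}.
\]
For fixed $m$, the operators $V(m)-\sgn\dd$ and $\dot V$ have order $-1$.
\item $V(0)=2\Pi_W-1$, and its full symbol is $\tau\sgn\xi$. The smooth elements of
$W^\perp$ are the boundary values of solutions of $P^\ast\psi=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{eqn:green2} to $u=\Po(m)f$ and $u'=\epsilon\Po(m')f'$. This gives
\[
(V(m)f,f')-(f,V(m')f')=2(m'-m)\,(\Po(m)f,\epsilon\Po(m')f')_X ,
\]
from which (1) follows.

For (2) we use a Riccati equation, as is done for the Dirichlet-to-Neumann map in
\cite{LU}. Let $V_y$ be the reflection operator of $X$ with the collar of width $y$
removed, conjugated by $J^{1/2}$. Every solution satisfies $g=V_yf$ at distance $y$
from the boundary, so \eqref{eqn:ode} gives
\[
\partial_yV_y=2mV_y+V_y\dd_yV_y-\dd_y .
\]
Regard these as complex linear operators on $\partial X$. The principal symbol of $V_y$
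is $v(\xi/J,m)$, whose $y$-derivative at $y=0$ is $\kappa\xi\partial_\xi v$. At $y=0$
the full symbol of $\dd_y$ is $\xi$, and $v$ is independent of $s$. If $v_{-1}$ is the
second term in the symbol of $V$, the terms of degree zero therefore give
\[
\kappa\xi\,\partial_\xi v=2(m+\xi v)v_{-1}=2Rv_{-1}.
\]
By \eqref{eqn:v}, $v_{-1}=\kappa v\,\partial_\xi v/(1+v^2)$. Both $v$ and $v_{-1}$ are
odd in $\xi$, so passing to $\E\otimes\C$ over $Y$ multiplies them by $\tau$. The last
assertion of (2) holds because $v=\sgn\xi+O(|\xi|^{-1})$ for fixed $m$.

By (1) and \eqref{eqn:energy}, $V(0)$ is an orthogonal involution. At $m=0$ the
equations are $P\phi=0$ and $P^\ast\psi=0$. Now $g=f$ means $\psi|_{\partial X}=0$, and
$g=-f$ means $\phi|_{\partial X}=0$. This identifies the two eigenspaces. Finally, let
$b$ be the leading term of the difference between the complex symbol of $V(0)$ and
$\sgn\xi$. Then $V(0)^2=1$ gives $2b\sgn\xi=0$, so there is no such term.
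\end{proof}

Set $L_B(m)=\sigma-V(m)$. This operator is self-adjoint, and its principal symbol
$\ell_0=\sigma-v\tau$ satisfies
\begin{equation}\label{eqn:square}
\ell_0^2=1+v^2-2vc\ge1-\|c\|^2>0 .
\end{equation}
Thus $L_B$ is elliptic with parameter. For $m>0$ it is invertible, since $Vf=\sigma f$
forces $u=0$ in \eqref{eqn:energy}. At $m=0$ we have $L_B(0)=2(\Pi_B-\Pi_W)$.

\subsection{Determinants of zero-th order operators}\label{sec:zeroth}
Put $e_t=e^{-t\dd^2}$, and let $T$ be a classical operator of order zero on $Y$. Its
symbol $T(s,\xi)$ is obtained by cutting off its kernel near the diagonal and taking
the Fourier transform in a parallel frame. Up to $O(t^\infty)$, the kernel of $e_t$ is
the euclidean gaussian times parallel transport. Hence, as $t\downarrow0$,
\begin{equation}\label{eqn:TR}
\Tr(e_tT)=\frac1{2\pi}\int_Y\int_\R e^{-t\xi^2}\tr T(s,\xi)\,d\xi\,ds+o(1).
\end{equation}
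The right side has the form $\gamma_0t^{-1/2}+\gamma_1\log t+\gamma_2+o(1)$, and we
define $\TR T=\gamma_2$. The functional $\TR$ is continuous on classical operators of
order zero. It is the usual trace in order $-2$, and $\TR 1=0$.

Suppose that $T$ is also self-adjoint and elliptic, and let $\pi_0$ be the projection
to its kernel. Define $\log|T|$ by applying the function $\frac12\log z^2$, holomorphic
for $\operatorname{Re}z\ne0$, to $T+\pi_0$. By the Cauchy integral formula this is a
classical operator of order zero. We set
\[
\log\Det^\ast|T|=\TR\log|T| .
\]
This is a heat kernel version of the determinant of Friedlander and Guillemin
\cite{FG}, with the regularizer determined by the geometry. Since $\TR1=0$,
\begin{equation}\label{eqn:scale}
\Det^\ast|\mu T|=\mu^{-\dim\ker T}\Det^\ast|T|\qquad(\mu>0).
\end{equation}

\begin{lemma}\label{lem:variation}
Let $T(m)$ be a smooth family of invertible self-adjoint elliptic operators of order
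zero, with $\dot T$ of order $-1$. Then, locally uniformly in $m$,
\[
\frac d{dm}\Tr(e_t\log|T|)-\Tr(e_tT^{-1}\dot T)\longrightarrow0\qquad(t\downarrow0).
\]
\end{lemma}

\begin{proof}
Put $q=(z-T)^{-1}$. The two terms are the Cauchy integrals of $\frac12\log z^2$ against
$\Tr(e_tq\dot Tq)$ and $\Tr(e_tq^2\dot T)$. These traces differ by
$\Tr([q,e_t]q\dot T)$. The operator $e_t-1$ has the scalar symbol $e^{-t\xi^2}-1$,
which tends to zero in $S^{1/2}_{1,0}$. Hence $[q,e_t]q\dot T$ tends to zero among
operators of order $-3/2$, and so in trace norm.
\end{proof}

\subsection{The formula with a spectral parameter}

\begin{theorem}\label{thm:parameter}
For each $m>0$, the quantity
\[
\frac{m^{-\ind P_B}\,\Det(D_B+m^2)}{e^{\Theta(B)}\,\Det|L_B(m)|}
\]
is independent of the local boundary condition $B$.
\end{theorem}

The proof rests on two lemmas. Fix $B_1$ and $B_2$, and abbreviate $L_j=L_{B_j}$ and
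$\delta_j=\delta_{B_j}$. Note that $\dot L_j=-\dot V$ is the same for both.

\begin{lemma}\label{lem:krein}
Locally uniformly in $m>0$,
\[
\dot\delta_1-\dot\delta_2
=\lim_{t\downarrow0}\Tr\bigl(e_t(L_1^{-1}\dot L_1-L_2^{-1}\dot L_2)\bigr).
\]
\end{lemma}

\begin{proof}
We first derive a resolvent formula of Krein type. Given a smooth pair $w$, let
$u_0=\mathcal Rw$ solve $(\Dir+m)u_0=w$ with data $(0,g_0)$. Applying
\eqref{eqn:green2} to $u_0$ and $\epsilon\Po f'$, for arbitrary $f'$, gives
$g_0=2\Po^\ast\epsilon w$. The data of $u_0+\Po f$ are $(f,g_0+Vf)$, and they satisfy
the condition $B$ precisely when $L_Bf=g_0$. Thus, if $\Dir_B$ is $\Dir$ with this
condition,
\[
(\Dir_B+m)^{-1}=\mathcal R+2\Po L_B^{-1}\Po^\ast\epsilon .
\]
Since $-\Dir_B^2=D_B\oplus\widetilde D_B$, the diagonal blocks on the left are
$m(D_B+m^2)^{-1}$ and $m(\widetilde D_B+m^2)^{-1}$. With $\Xi=L_1^{-1}-L_2^{-1}$ we get
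\begin{equation}\label{eqn:krein}
\begin{aligned}
m\bigl[(D_{B_1}+m^2)^{-1}-(D_{B_2}+m^2)^{-1}\bigr]&=2\Po_0\Xi\Po_0^\ast,\\
m\bigl[(\widetilde D_{B_1}+m^2)^{-1}-(\widetilde D_{B_2}+m^2)^{-1}\bigr]
&=-2\Po_1\Xi\Po_1^\ast .
\end{aligned}
\end{equation}

Next we show that these operators are trace class. For fixed $m$, the principal symbol
of $L_B$ is $\ell=\sigma-\nu$, where $\nu=\tau\sgn\xi$. From
$\ell\nu+\nu\ell=-\ell^2$ we obtain $\nu\ell^{-1}+\ell^{-1}\nu=-1$, whatever $B$ is.
The principal symbol of $\Xi$ therefore anticommutes with $\nu$. If $\Pi_+$ and $\Pi_-$
are the nonnegative and negative spectral projections of $\dd$, it follows that
$\Pi_\pm\Xi\Pi_\pm$ has order $-1$. Put
\[
\Lambda=(1+\dd^2)^{-1/4}\Pi_++(1+\dd^2)^{-3/4}\Pi_- .
\]
Then $\Lambda\Xi\Lambda$ has order $-2$ and is trace class.

The section $\Po_0f$ solves the Dirichlet problem for $P^\ast P+m^2$ with boundary
value $\frac12(1+V)f$. The Poisson operator of that problem maps $H^{-1/2}$ to $L^2$.
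By Proposition~\ref{prop:V}(2), $(1+V)\Lambda^{-1}$ has order $1/2$. Hence
$U=\Po_0\Lambda^{-1}$ is bounded on $L^2$, and
$\Po_0\Xi\Po_0^\ast=U(\Lambda\Xi\Lambda)U^\ast$ is trace class. Moreover,
\[
\Tr(\Po_0\Xi\Po_0^\ast)
=\lim_{t\downarrow0}\Tr(e_t\Lambda\Xi\Lambda U^\ast U)
=\lim_{t\downarrow0}\Tr(e_t\Xi\Po_0^\ast\Po_0).
\]
The second equality is seen by taking the trace in an eigenbasis of $\dd$, in which
$\Lambda$ is diagonal. The limit is locally uniform, since $\Lambda\Xi\Lambda U^\ast U$
is continuous in $m$ in trace norm.

The same argument applies to $\Po_1$, with $1-V$ in place of $1+V$ and with $\Pi_\pm$
exchanged. Now add the traces in \eqref{eqn:krein}, and use Lemma~\ref{lem:zeta}(2) and
Proposition~\ref{prop:V}(1).
\end{proof}

\begin{lemma}\label{lem:asymptotics}
There is a constant $\beta'$ such that, as $m\to\infty$,
\[
\log\Det|L_1|-\log\Det|L_2|=\beta'm-\Theta(B_1)+\Theta(B_2)+O(m^{-1}).
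\]
\end{lemma}

\begin{proof}
Let $L=L_B$. By \eqref{eqn:square} and invertibility, the spectrum of $L^2$ stays in a
compact subset of $(0,\infty)$ for $m\ge1$. So $\log|L|=\frac12\log L^2$ is an operator
of order zero with parameter, whose symbol is the Cauchy integral of that of
$(z-L^2)^{-1}$ \cite[\S9]{Sh}. We insert this symbol into \eqref{eqn:TR}. The remainder
after two terms is $O((|\xi|+m)^{-2})$ and contributes $O(m^{-1})$.

\emph{The term of degree $0$.} Put $n_0=\ell_0^2=1+v^2-2vc$. By \eqref{eqn:v} and
Lemma~\ref{lem:c}, the trace of this term is
\[
\tfrac12\tr\log n_0=\tfrac12\tr\log(1+v^2)+\tfrac14\tr\log(1-a_B^2\,\xi^2/R^2).
\]
The first summand is independent of $B$. The second is a function of $s$ and $\xi/m$
that differs from its limit at $|\xi|=\infty$ by $O(m^2/\xi^2)$. The limit contributes
only to the coefficient of $t^{-1/2}$. The difference contributes a constant multiple
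of $m$ to $\TR$.

\emph{The term of degree $-1$.} Write $\eta=v\,\partial_\xi v/(1+v^2)$, so that the
second term of the symbol of $L$ is $\ell_{-1}=-\eta\tau\kappa$. Since
$\partial_\xi\ell_0=-\tau\partial_\xi v$ and $\partial_s\ell_0=\partial_s\sigma$, the
second term for $L^2$ is
\[
n_{-1}=\ell_0\ell_{-1}+\ell_{-1}\ell_0+\sqrt{-1}\,(\partial_\xi v)\,\tau\,\partial_s\sigma .
\]
With $q_0=(z-n_0)^{-1}$, the second term for $(z-L^2)^{-1}$ is
\[
q_{-1}=q_0n_{-1}q_0+2\sqrt{-1}\,v\,q_0(\partial_\xi n_0)q_0(\partial_sc)q_0 .
\]
The matrices $q_0$ and $\partial_\xi n_0$ are functions of $c$, and they commute with
$\tau$. In particular $\tr(q_0^2\tau\,\partial_s\sigma)=\tr(q_0^2\,\partial_sc)$.
Consequently, for fixed $(z,\xi,m)$, both terms of $\tr q_{-1}$ that contain an
$s$-derivative have the form $\tr(\varphi(c)\partial_sc)$ for a scalar function
$\varphi$. Such an expression equals $\partial_s\tr\Phi(c)$, where $\Phi'=\varphi$.
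Since $\tr\Phi(c)$ is a globally defined function on $Y$, these terms integrate to zero
in $s$.

After the Cauchy integral, what is left is
\[
\tfrac12\tr\bigl(n_0^{-1}(\ell_0\ell_{-1}+\ell_{-1}\ell_0)\bigr)
=-\eta\tr\bigl(n_0^{-1}(\sigma\tau-v)\kappa\bigr)
=\eta\tr\bigl(n_0^{-1}(v-c)\kappa\bigr).
\]
In the last step we averaged over conjugation by $\tau$, which commutes with $n_0$ and
$\kappa$. This expression is integrable in $\xi$, and $v$ increases from $-1$ to $1$.
For a scalar $x\in(-1,1)$,
\begin{align*}
\int_{-1}^1\frac{v(v-x)\,dv}{(1+v^2)(1+v^2-2vx)}
&=\int_{-1}^1\frac{v-x}{2x}\Bigl(\frac1{1+v^2-2vx}-\frac1{1+v^2}\Bigr)dv\\
&=\frac\pi4-\frac{\artanh x}{2x},
\end{align*}
with the value at $x=0$ given by continuity. The result is even in $x$, and
$c^2=a_B^2$. So the term of degree $-1$ contributes
\[
\frac1{2\pi}\int_Y\tr\Bigl[\kappa\Bigl(\frac\pi4-\frac{\artanh a_B}{2a_B}\Bigr)\Bigr]ds
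=\frac{\pi-2}{8\pi}\int_Y\tr\kappa\,ds-\Theta(B).
\]
The first term on the right is independent of $B$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parameter}]
Integrate Lemmas~\ref{lem:variation} and \ref{lem:krein} over an interval $[m',m]$. We
find that the increment of $\Tr(e_t(\log|L_1|-\log|L_2|))$ converges, as
$t\downarrow0$, to the increment of $\delta_1-\delta_2$. Hence
\[
\delta_1-\delta_2-\log\Det|L_1|+\log\Det|L_2|
\]
does not depend on $m$. By Lemmas~\ref{lem:zeta}(1) and \ref{lem:asymptotics} it equals
\[
(\beta-\beta')m+\gamma\log m+\Theta(B_1)-\Theta(B_2)+o(1)
\]
as $m\to\infty$. Its value is therefore $\Theta(B_1)-\Theta(B_2)$.
\end{proof}

\subsection{The case of zero modes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We let $m\downarrow0$ in Theorem~\ref{thm:parameter}. Put $k=\dim\ker P_B$ and
$l=\dim\ker P_B^\ast$. Then
\begin{equation}\label{eqn:small1}
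m^{-\ind P_B}\Det(D_B+m^2)=m^{k+l}\,\Det^\ast D_B\,(1+o(1)).
\end{equation}

The kernel of $L_B(0)=2(\Pi_B-\Pi_W)$ is $(B\cap W)\oplus(B^\perp\cap W^\perp)$, where
$B$ stands for its space of $L^2$ sections. The kernel consists of smooth sections by
ellipticity. By Proposition~\ref{prop:V}(3), restriction to the boundary identifies it
with $\ker P_B\oplus\ker P_B^\ast$. If $f=(\phi+\psi)|_{\partial X}$ with $\phi$ and
$\psi$ in these two spaces, then $\Po(0)f=(\phi,\psi)$. By Proposition~\ref{prop:V}(1),
\[
(\dot L_B(0)f,f)=2\|\phi\|_X^2-2\|\psi\|_X^2 .
\]
This form is nondegenerate on the kernel. Its determinant with respect to the boundary
metric has absolute value $2^{k+l}\G(B)$. By first order perturbation theory, the $k+l$
eigenvalues $\mu_j(m)$ of $L_B(m)$ that tend to zero satisfy
\[
\prod_j|\mu_j(m)|=(2m)^{k+l}\G(B)\,(1+o(1)).
\]

Let $\pi(m)$ be the spectral projection for these eigenvalues, and put
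$L'(m)=L_B(m)(1-\pi(m))+\pi(m)$. Near $m=0$ this is a continuous family of invertible
classical operators of order zero. Hence $\Det|L'(m)|\to\Det^\ast|L_B(0)|$. Also
$\Det|L_B(m)|=\prod_j|\mu_j(m)|\cdot\Det|L'(m)|$. By \eqref{eqn:scale} the powers of $2$
cancel, and
\begin{equation}\label{eqn:small2}
\Det|L_B(m)|=m^{k+l}\,\G(B)\,\Det^\ast|\Pi_B-\Pi_W|\,(1+o(1)).
\end{equation}
By \eqref{eqn:small1} and \eqref{eqn:small2}, the quantity in
Theorem~\ref{thm:parameter} has a positive limit $Z$, and the first formula of
Theorem~\ref{thm:main} holds. The second follows because $I\Delta=\Delta^\perp$, so
that $\Theta(\Delta)=0$.
\end{proof}

\section{Fredholm determinants}

\subsection{Lagrangian conditions}

\begin{proof}[Proof of Corollary~\ref{cor:lagrangian}]
Here $c=0$ and $\Theta(B)=0$. Consider
\[
A=2(\Pi_B-\Pi_W)^2=1-\tfrac12\bigl(\sigma V(0)+V(0)\sigma\bigr).
\]
By Proposition~\ref{prop:V}(3), the full symbol of $A$ is $1-c\sgn\xi=1$. So $A-1$ is
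smoothing, and \eqref{eqn:scale} gives
\[
\Det^\ast|\Pi_B-\Pi_W|=2^{(k+l)/2}({\det}^\ast A)^{1/2}.
\]

We now use the geometry of two projections \cite{H}. The operator $A$ commutes with
$\Pi_B$ and $\Pi_W$, has spectrum in $[0,2]$, and restricts to $A_B$ on $W$. If
$x\in W$ and $Ax=\mu x$, then
\[
\|(1-\Pi_W)\Pi_Bx\|^2=\tfrac\mu2\bigl(1-\tfrac\mu2\bigr)\|x\|^2 ,
\]
and the same holds with $W$ and $W^\perp$ exchanged. Each eigenvalue in $(0,2)$
therefore has the same multiplicity on $W$ as on $W^\perp$. The eigenspaces for $\mu=2$
are $W\cap B^\perp$ and $W^\perp\cap B$, whose dimensions differ by
$\ind P_{B^\perp}$. The local boundary conditions $e^{\theta I}B$ join $B$ to
$IB=B^\perp$, so this index is $k-l$. Thus
${\det}^\ast A=2^{l-k}({\det}^\ast A_B)^2$, and
\[
\Det^\ast|\Pi_B-\Pi_W|=2^l\,{\det}^\ast A_B .
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The double layer operator}

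\begin{proof}[Proof of Theorem~\ref{thm:double}]
(1) Vary $(\rho,h)$ along a segment, and let $B$ be $F$ or $\Delta$. The operator $P_B$
and its domain do not change. The $L^2$ inner products on sections and on forms have
derivatives $(\alpha\,\cdot,\cdot)$ and $(\tilde\alpha\,\cdot,\cdot)$, where $\alpha$
and $\tilde\alpha$ are smooth endomorphisms over $M$.

The eigenvalues of $D_B$ are the critical values of $\|P\phi\|^2/\|\phi\|^2$ on a fixed
space, so they have analytic branches \cite[Ch.~VII]{Kato}. A nonzero eigenvalue
$\lambda$, with unit eigensection $\phi$ and $\psi=\lambda^{-1/2}P\phi$, has derivative
$\lambda[(\tilde\alpha\psi,\psi)-(\alpha\phi,\phi)]$. Differentiating the zeta
function, as in \cite{A,W1}, shows that the derivative of $\log\Det^\ast D_B$ is the
constant term of
\begin{equation}\label{eqn:anomaly}
\Tr(\tilde\alpha e^{-t\widetilde D_B})-\Tr(\alpha e^{-tD_B})
\end{equation}
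with the contributions of the kernels removed. The Gram determinants in $\Q(B)$ restore
those contributions. So the derivative of $\log\Q(B)$ is the constant term of
\eqref{eqn:anomaly}.

The interior integrals in this term are the same for $F$ and $\Delta$, and for $\Delta$
there is no boundary integral. It remains to show that for $F$ the two sides of
$\Gamma$ cancel. Take coordinates $(x,y)$ on $M$ centered at a point of
$\Gamma=\{y=0\}$, and a local frame smooth across $\Gamma$. The form $\omega$ only
changes sign from one side to the other. Hence the problems on $y\ge0$ and $y\le0$ are
given by the same differential operator and the same boundary operators.

Pull back the second problem by $(x,y)\mapsto(-x,-y)$, and multiply its first order
boundary operator by $-1$. The result is a problem on $y\ge0$. At the origin it has the
same leading data as the first problem, and the opposite data of weight one. By
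Section~\ref{sec:heat} the two boundary densities are opposite. This applies to both
$D_F$ and $\widetilde D_F$, which proves independence of the metrics.

Finally, any euclidean metric on $F$ extends to a hermitian metric on $E$ for which $F$
is lagrangian.

(2) By (1) we may assume that $F$ is lagrangian. Let $\phi_+$ denote the boundary value
on the side whose orientation agrees with that of $\Gamma$. Since $P_\Delta$ is
invertible, so is $\Pi_\Delta-\Pi_W$. The projection $W\to\Delta^\perp$ then has the
pseudo-differential inverse $-\Pi_W(\Pi_\Delta-\Pi_W)^{-1}$. In other words,
\[
\iota u=\tfrac12(Cu+u,\;Cu-u)
\]
defines an isomorphism $L^2(\Gamma,E)\to W$, and $C$ is pseudo-differential.

The complex symbol of $V(0)$ is $\pm\sgn\xi$ on the two sides. Hence $V(0)\iota=\iota$
forces the full symbol of $C$ to be $\sgn\xi$. In a local frame of $F$, the operator
with this symbol is $i$ times a real Hilbert transform. So $K$, $S^2+1$ and $S+S^\ast$
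are smoothing, and $S$ has index zero.

For $w=(w_+,w_-)\in W$, write $w_\pm=w_\pm'+iw_\pm''$ with $w'_\pm$ and $w''_\pm$ in
$F$. Then
\[
(A_\Delta w,w)=\|w_+-w_-\|^2,\qquad (A_Fw,w)=2\|w_+''\|^2+2\|w_-''\|^2 .
\]
Taking $w=\iota(u'+iu'')$, we obtain
\[
\iota^\ast A_\Delta\iota=1,\qquad \iota^\ast A_F\iota=N^\ast N,\qquad
N=\begin{pmatrix}S&K\\0&1\end{pmatrix}.
\]
Here $N$ represents the projection from $W$ to $(F\oplus F)^\perp$. Thus $S$ and $P_F$
have isomorphic kernels and isomorphic cokernels. If $S$ is not invertible, both sides
of the asserted formula vanish.

Otherwise $P_F$ is invertible, and Corollary~\ref{cor:lagrangian} gives
\[
\frac{\Det D_F}{\Det D_\Delta}=\frac{\det A_F}{\det A_\Delta}
=\det(A_F\,\iota\iota^\ast)=\det(N^\ast N)=\det(S^\ast S).
\]
The last equality holds because $N$ is the product of $\operatorname{diag}(S,1)$ and a
unipotent operator that differs from $1$ by a smoothing operator. Fredholm determinants
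are invariant under conjugation, so
\[
\det(-S^2)^2=\det\bigl(S^\ast(S^\ast S)S\bigr)=\det(S^\ast S)\det(SS^\ast)
=\det(S^\ast S)^2 .
\]
This proves the formula.

If $\Gamma$ bounds, then $W$ contains $(w_+,0)$ and $(0,w_-)$ whenever it contains
$(w_+,w_-)$. It follows that $C^2=1$, that is, $-S^2=1-K^2$ and $KS=-SK$. Either $S$ is
not invertible and $\det(1-K^2)=0$, or $K$ is conjugate to $-K$ and
$\det(1-K^2)=\det(1+K)^2\ge0$.
\end{proof}

\subsection{The disk}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
We have $\sigma\phi=z^{-1}G\bar\phi$ and $A_B=1-\Pi_W\sigma|_W$. On Taylor
coefficients, $\Pi_W\sigma$ is complex conjugation followed by the symmetric Hankel
matrix $H=(G_{j+k+1})_{j,k\ge0}$, where the $G_n$ are the Fourier coefficients of $G$.
Being antilinear and self-adjoint, $\Pi_W\sigma|_W$ has eigenvalues $\pm s_j$, where
the $s_j\le1$ are the singular values of $H$.

For $G=z\cdot1$ we have $B=\R^r$, and $\coker P_B=0$, $\G(B)=2^{-r}$,
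${\det}^\ast A_B=2^r$. Hence $Z=\Det^\ast D_{\R^r}$. This is the $r$-th power of the
product of the scalar Dirichlet and Neumann determinants of the disk. By \cite{We}
these are
\[
2^{-1/6}\pi^{-1/2}e^{-2\zeta'(-1)-5/12}\quad\text{and}\quad
2^{-1/6}\pi^{1/2}e^{-2\zeta'(-1)+7/12},
\]
which gives the value of $Z$.

By the Riemann--Roch theorem for the disk, $\ind P_B$ is the winding number of
$\det G$. If this vanishes, then
\[
\Det D_B=Z\prod_j(1-s_j^2)=Z\,{\det}_\C(1-HH^\ast)
=Z\,{\det}_\C\bigl(T(G)T(G^{-1})\bigr),
\]
where $T$ denotes the Toeplitz operator. If there is a kernel, all of these expressions
are zero. Widom's theorem \cite{Wi} states that the last determinant is the limit of
${\det}_\C T_n(G)/\mu^n$, where $\mu$ is the geometric mean of $\det G$. Here
$|\mu|=1$.

The product equals $1$ exactly when $H=0$. In that case $G^\ast$ extends
holomorphically to the disk. Its determinant has winding number zero, so it has no
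zeros. Hence $G=(G^\ast)^{-1}$ extends holomorphically as well, and $G$ is constant.
The converse is clear.
\end{proof}

\begin{example}
The term $\Theta$ does occur. On the unit disk take $r=2$ and
$B=\{\phi_2=\mu\bar\phi_1\}$ with $\mu>0$, and put $b=(1-\mu^2)/(1+\mu^2)$. Then
$a_B^2=b^2$ and $\G(B)=1/4$, and $\dd\,e^{in\theta}=(n+\frac12)e^{in\theta}$.

For $n\ne0$, the operator $(\Pi_B-\Pi_W)^2$ acts as $\frac12(1-b\sgn n)$ on the four
dimensional space of sections $(x_1e^{in\theta},x_2e^{-in\theta})$. For $n=0$ its
eigenvalues are $0$ and $1$. The trace of $e_t$ over the spaces with $n>0$ has constant
term $-2$, and the same holds for $n<0$. Thus
$\Det^\ast|\Pi_B-\Pi_W|=4/(1-b^2)$, and Theorem~\ref{thm:main} gives
\[
\Det^\ast D_B=\frac{Z}{1-b^2}\exp\Bigl(\frac{2\artanh b}{b}-2\Bigr).
\]
\end{example}

\end{document}
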